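\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb,amsfonts,hyperref,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}
\newtheorem{quest}{Question}

\newcommand{\abs}[1]{{\left| {#1} \right|}}
\newcommand{\p}[1]{{\left( {#1} \right)}}
\newcommand{\Oh}[1]{{O \p{#1}}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{On Tur\'an's power sum problem outside the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every integer $h \geq 3$ we prove that
\[
 \inf_{\abs{z_k} \geq 1} \max_{\nu=1,\ldots,n^h} \abs{\sum_{k=1}^n z_k^\nu}
 \geq C_h \sqrt n-O_h(1),
\]
where $C_h$ is explicit, $C_3=(1+\sqrt 5)/2$ and $C_h \sim \sqrt{2h}$. This
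improves Andersson's constant for each $h\geq 3$, by a factor which tends to
$2\sqrt e$. We also show that the corresponding quantity for $\nu=1,\ldots,m$
is asymptotic to $\sqrt n$ whenever $m/n \to \infty$ and $m \leq n^2$. Both
results come from extending the bounds of Welch and Levenshtein from Gram
matrices to Hermitian matrices with few positive eigenvalues.
\end{abstract}

\section{Introduction}

Write $S(\nu)=z_1^\nu+\cdots+z_n^\nu$. We study the quantity
\begin{gather*}
 T(n,m)=\inf_{\abs{z_k} \geq 1} \max_{\nu=1,\ldots,m} \abs{S(\nu)}
\end{gather*}
from Tur\'an's power sum theory \cite{Turan}, mainly when $m$ is a power of
$n$. The known lower bounds for it are much weaker than those available when
all the $z_k$ lie on the unit circle. Our aim is to remove this discrepancy.

Tur\'an \cite{Turan2} showed that $T(n,n)=1$, and Andersson \cite{A96} that
\begin{gather} \label{old0}
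 T\bigl(n,2nj-j(j+1)+1\bigr) \geq \sqrt j. \qquad (1 \leq j \leq n)
\end{gather}
For longer ranges the best result we know of is the main theorem of Andersson
\cite[Theorem 2]{AMT}. It states that for integers $h \geq 2$ and $\epsilon>0$
\begin{gather} \label{old1}
 c_h \sqrt n-\Oh{n^{-1/2}} \leq T(n,n^h) \leq (h-1) \sqrt n+\Oh{n^{0.2625+\epsilon}},
\end{gather}
where $c_{2j}=c_{2j+1}=(j!)^{1/(2j)}$. Thus $c_3=1$ and $c_h \sim \sqrt{h/(2e)}$.
The upper bound rests on a character sum estimate of Katz \cite{Katz} and uses
only unimodular numbers. Theorem 1 of the same paper gives the uniform estimate
\begin{gather} \label{old2}
 \sqrt{Bn} \ll T(n,\lfloor n^B \rfloor) \ll B \sqrt n. \qquad (2 \leq B \leq n)
\end{gather}
On the unit circle, where the lower bound is due to Montgomery
\cite{Montgomery}, this holds for $1+\delta \leq B \leq n$. Off the circle,
Eq.~\eqref{old0} gives only the order $n^{(B-1)/2}$ when $1<B<2$.

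The circle is easier because of positivity. If $\abs{z_k}=1$, then
$(S(i-j))_{i,j=0}^m$ is the Gram matrix of $m+1$ vectors in $\C^n$; see
Bourgain, Dilworth, Ford, Konyagin and Kutzarova \cite{BDFKK}. The bounds of
Welch \cite{Welch} and Levenshtein \cite{Lev} for inner products therefore
apply. The Fej\'er kernel arguments of Newman, Cassels and Szalay
\cite[Theorem 7.3]{Turan} and of Andersson \cite{ALow} use the same
positivity. It is lost when some $\abs{z_k}>1$, and this led to the following
two problems.

\begin{prob} (Andersson \cite[Problem 3]{AExp})
 Is $T(n,n^2-n)=\sqrt{n-1}$ whenever $n-1$ is a prime power?
\end{prob}

\begin{prob} (Andersson \cite{ARev}, the case $\alpha<1$ of Conjectures 3 and 5)
 Is $T(n,\lfloor \alpha n^2 \rfloor) \sim \sqrt n$ for each fixed $0<\alpha<1$?
\end{prob}

We answer both in the affirmative, extend Eq.~\eqref{old2} to
$1+\delta\leq B\leq n$, and raise the constant $c_h$ in Eq.~\eqref{old1} for
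every $h \geq 3$. The new content is the case $\abs{z_k} \geq 1$. On the circle
our constants are those which follow from the bounds of Welch and Levenshtein.
We do not improve the upper bound in Eq.~\eqref{old1}, and the true order of
growth in $h$ remains open.

\section{Main results}

The following substitute for positivity is proved in Section 3.

\begin{lem} \label{toep}
 Let $\abs{z_k} \geq 1$, and let $H=(H_{ij})_{i,j=0}^m$ be the Hermitian matrix
 with $H_{ij}=S(i-j)$ for $i \geq j$. Put $v_k=(1,z_k,\ldots,z_k^m)^T$, and let
 $Z$ be the shift $(w_0,\ldots,w_m)^T \mapsto (0,w_0,\ldots,w_{m-1})^T$. Then
 \begin{gather} \label{dec}
  H=\sum_{k=1}^n v_k v_k^*-\sum_{k=1}^n \p{\abs{z_k}^2-1}
    \sum_{l=1}^m (Z^l v_k)(Z^l v_k)^*.
 \end{gather}
 In particular $H$ has at most $n$ positive eigenvalues.
\end{lem}

We begin with the result which needs nothing beyond this lemma. Write
$e(x)=e^{2\pi i x}$. A set of residues modulo $L$ is a \emph{difference set} if
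all non-zero residues occur equally often as differences of its elements.

\begin{thm} \label{exact}
 Let $1 \leq n \leq m$ and $\abs{z_k} \geq 1$. Then
 \begin{gather*}
  \max_{\nu=1,\ldots,m} \abs{S(\nu)} \geq \sqrt{\frac{n(m+1-n)}{m}}.
 \end{gather*}
 Equality holds if and only if $z_k=\xi\, e(d_k/(m+1))$, where $\abs{\xi}=1$ and
 $d_1,\ldots,d_n$ are distinct residues forming a difference set modulo $m+1$.
\end{thm}

For $\abs{z_k}=1$ this is the inequality of Newman, Cassels and Szalay. Its
equality case for $m=n^2-n$ was found in \cite{ASol}.

\begin{proof}
 Let $M$ be the maximum and put $L=m+1$. The matrix $H$ of Lemma \ref{toep} has
 trace $nL$, so its positive eigenvalues have sum at least $nL$. There are at
 most $n$ of them, and the Cauchy--Schwarz inequality gives
 \begin{gather*}
  nL^2 \leq \tr H^2=\sum_{i,j} \abs{H_{ij}}^2 \leq Ln^2+LmM^2.
 \end{gather*}
 This is the stated inequality.

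 Suppose that equality holds. Then $\abs{S(\nu)}=M$ for $\nu=1,\ldots,m$, and $H$
 has $n$ eigenvalues equal to $L$ while the others vanish. Since $n<L$ there is
 a vector $w \neq 0$ orthogonal to all the $v_k$. As $w^*Hw \geq 0$,
 Eq.~\eqref{dec} shows that $w$ is orthogonal to $v_k,Zv_k,\ldots,Z^mv_k$
 whenever $\abs{z_k}>1$. These vectors form a basis, so all $z_k$ are
 unimodular and $H=\sum_k v_kv_k^*$. The Gram matrix of the $v_k$ has the same
 non-zero eigenvalues as $H$, so it equals $LI$. Hence $z_k/z_l$ is an $L$th
 root of unity other than $1$ for $k \neq l$. In other words
 $z_k=\xi\, e(d_k/L)$ with distinct residues $d_k$.

 For such numbers $\abs{S(\nu)}^2$ is the Fourier transform modulo $L$ of the
 function which counts the differences $d_k-d_l$. It is constant for
 $\nu=1,\ldots,m$ exactly when the $d_k$ form a difference set, and the
 constant is then $n(L-n)/m$ by Parseval's identity.
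\end{proof}

\begin{cor} \label{short}
 \begin{enumerate}[(i)]
  \item For each $\delta>0$, Eq.~\eqref{old2} holds uniformly for
        $1+\delta \leq B \leq n$.
  \item If $m/n \to \infty$ and $m \leq n^2$, then $T(n,m) \sim \sqrt n$.
  \item If $n-1$ is a prime power, then $T(n,n^2-n)=\sqrt{n-1}$.
 \end{enumerate}
\end{cor}

\begin{proof}
 For $1+\delta \leq B \leq 2$ and $n \geq 2$, Theorem \ref{exact} gives
 $T(n,\lfloor n^B \rfloor)^2 \geq (1-2^{-\delta})n$. It also gives the lower
 bound in (ii). The matching upper bounds follow from Eq.~\eqref{old1} with
 $h=2$, since $T(n,m)$ is non-decreasing in $m$. Part (iii) is the equality case
 for Singer's difference sets \cite{Singer}, which have $n$ elements modulo
 $n^2-n+1$.
\end{proof}

This settles Problems 1 and 2. We turn to the longer ranges. For
$a_1,\ldots,a_h \geq 0$ let $\lambda(a_1,\ldots,a_h)$ be the largest eigenvalue
of the matrix
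\begin{gather} \label{jac}
 \begin{pmatrix}
  0 & a_1 & & \\ a_1 & 0 & \ddots & \\ & \ddots & \ddots & a_h \\ & & a_h & 0
 \end{pmatrix},
\end{gather}
whose rows we number $0,\ldots,h$. By the Perron--Frobenius theorem $\lambda$ is
the operator norm, has a non-negative eigenvector, and is non-decreasing in
each $a_d$. Put
\begin{gather*}
 \beta_d=\lceil d/2 \rceil, \qquad
 \Gamma_d=\beta_1 \cdots \beta_d=\lceil d/2 \rceil!\, \lfloor d/2 \rfloor!,
\end{gather*}
and for $0<\alpha \leq \infty$ define
\begin{gather*}
 C_h(\alpha)=\lambda \p{\sqrt{\beta_1},\ldots,\sqrt{\beta_{h-1}},
 \sqrt{\beta_h \max \p{0,1-\frac 1 {\alpha \Gamma_h}}}}, \qquad C_h=C_h(1).
\end{gather*}

\begin{thm} \label{main}
 Let $h \geq 1$ be an integer and let $\alpha>0$ be real. Then, as $n\to\infty$,
 \begin{gather*}
  T(n,\lfloor \alpha n^h \rfloor) \geq C_h(\alpha) \sqrt n-O_{h,\alpha}(1).
 \end{gather*}
\end{thm}

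The proof is given in Section 4. The choice $\alpha=1$ sharpens Eq.~\eqref{old1}.

\begin{cor} \label{maincor}
 For each integer $h \geq 3$ and each $\epsilon>0$,
 \begin{gather*}
  C_h \sqrt n-\Oh{1} \leq T(n,n^h) \leq (h-1) \sqrt n+\Oh{n^{0.2625+\epsilon}}.
 \end{gather*}
 Here $C_h>c_h$ for all $h \geq 3$, and $C_h/c_h \to 2 \sqrt e$ as $h \to \infty$.
\end{cor}

\begin{proof}
 The upper bound is Andersson's, so only the constants need discussion. Row
 $h-2$ of the matrix defining $C_h$ has length
 $\sqrt{\beta_{h-2}+\beta_{h-1}}=\sqrt{h-1}$. Hence
 $C_h \geq \sqrt{h-1}>\sqrt{\lfloor h/2 \rfloor} \geq c_h$.

 The row sums give $C_h(\alpha) \leq \sqrt{2h+2}$. The principal submatrix on the
 rows $h-w,\ldots,h-1$ gives
 $C_h(\alpha) \geq \sqrt{2(h-w)} \cos (\pi/(w+1))$. With
 $w=\lceil h^{1/3} \rceil$ we obtain, uniformly in $\alpha$,
 \begin{gather} \label{asym}
  C_h(\alpha)=\sqrt{2h} \p{1+\Oh{h^{-2/3}}}.
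 \end{gather}
 The last claim now follows from Stirling's formula.
\end{proof}

The first values, truncated to three decimals, are as follows.
\begin{center}
\begin{tabular}{c|cccc}
 $h$ & 3 & 4 & 5 & 6 \\ \hline
 $c_h$ & 1 & 1.189 & 1.189 & 1.348 \\
 $C_h$ & 1.618 & 2.085 & 2.473 & 2.775 \\
 $h-1$ & 2 & 3 & 4 & 5
\end{tabular}
\end{center}
In particular $C_3=\lambda(1,1,1)$ is the golden ratio.

\begin{rem}
 For $\alpha \geq 1$ we have $C_2(\alpha)=\sqrt{2-1/\alpha}$, where \cite{ARev}
 has the constant $1$ for $\abs{z_k}\geq 1$. For fixed real $B>h$ we may let
 $\alpha \to \infty$ in Theorem \ref{main}, which gives
 $T(n,\lfloor n^B \rfloor) \geq (C_h(\infty)-o(1)) \sqrt n$.
\end{rem}

The method also allows the exponent to grow with $n$. This gives an explicit
constant in Eq.~\eqref{old2} when $B \to \infty$ and $B=o(n)$.

\begin{thm} \label{unif}
 Uniformly for $2 \leq B \leq n$,
 \begin{gather*}
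  T(n,\lfloor n^B \rfloor) \geq \p{1-\Oh{B^{-2/3}+\frac B n}} \sqrt{2Bn}.
 \end{gather*}
\end{thm}

Theorems \ref{main} and \ref{unif} both come from an inequality for matrices.
To state it, let
\begin{gather*}
 R_d=\binom{n+\lceil d/2 \rceil-1}{\lceil d/2 \rceil}
     \binom{n+\lfloor d/2 \rfloor-1}{\lfloor d/2 \rfloor}, \qquad
 r_d=\sum_{0 \leq j \leq d/2} R_{d-2j}.
\end{gather*}

\begin{lem} \label{fund}
 Let $1 \leq h<n$. Let $H$ be a Hermitian $L \times L$ matrix with at most $n$
 positive eigenvalues and with $H_{ii} \geq 1$ for all $i$. Suppose that
 $\omega_1,\ldots,\omega_h$ are positive numbers with sum $1$, and that
 $r_d<\omega_d L$ for $d=1,\ldots,h$. Put
 \begin{gather*}
  \sigma_d=\sqrt{r_d \p{1-\frac{r_d} L}}, \qquad
  a_d=\frac{r_{d-1}}{\sigma_{d-1} \sigma_d} \p{1-\frac{r_d}{\omega_d L}}.
 \end{gather*}
 Then
 \begin{gather*}
  \max_{i \neq j} \abs{H_{ij}} \geq \frac{n-h}{n+h}\, \lambda(a_1,\ldots,a_h).
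 \end{gather*}
\end{lem}

\begin{rem}
 Lemma \ref{fund} places no restriction on the rank of $H$. This distinguishes it
 from Levenshtein's bound \cite{Lev}, from Alon's theorem on perturbed identity
 matrices \cite{Alon}, and from Milo's recent triangular version of that theorem
 \cite{Milo}. Those results use entrywise polynomials in the matrix. Here that
 is not directly possible, since the entrywise product of two negative
 semidefinite parts is positive semidefinite and may have large rank. We
 therefore use $H$ only linearly, and test it against orthogonal projections.
 For tridiagonal eigenvalue problems in the positive definite theory, see Barg
 and Nogin \cite{BargNogin}.
\end{rem}

Our results leave the following question undecided, on the circle as well as
off it.

\begin{quest}
 How does $\liminf_{n \to \infty} T(n,n^h)/\sqrt n$ grow with $h$? By Corollary
 \ref{maincor} it lies between $(1+o(1))\sqrt{2h}$ and $h-1$.
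\end{quest}

\section{Proofs of Lemmas \ref{toep} and \ref{fund}}

\begin{proof}[Proof of Lemma \ref{toep}]
 Both sides of Eq.~\eqref{dec} are Hermitian. For $i \geq j$ the contribution of
 $z=z_k$ to the $(i,j)$ entry on the right is
 \begin{gather*}
  z^{i-j} \p{\abs z^{2j}-\p{\abs z^2-1} \sum_{l=1}^j \abs z^{2(j-l)}}=z^{i-j}.
 \end{gather*}
 This proves the identity, which for a single $z$ is the familiar triangular
 factorization of the matrix of Kac, Murdock and Szeg\H o \cite{KMS}. It follows
 that $H$ is negative semidefinite on the orthogonal complement of
 $v_1,\ldots,v_n$. This subspace has codimension at most $n$.
\end{proof}

For Lemma \ref{fund} we need the estimates
\begin{gather} \label{ratio}
 \frac{\beta_d} n \p{1-\frac{\beta_d} n} \leq \frac{r_{d-1}}{r_d} \leq \frac{\beta_d} n.
 \qquad (d \geq 1)
\end{gather}
To prove them, note that $R_{j-1}/R_j=\beta_j/(n+\beta_j-1) \leq \beta_d/n$ for
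$1 \leq j \leq d$. Summing $R_{j-1}\leq (\beta_d/n)R_j$ over $j \equiv d \pmod 2$
gives the upper bound. With $r_{-1}=0$ we then have
$R_d=r_d-r_{d-2} \geq (1-\beta_d^2/n^2)r_d$, and the lower bound follows from
$r_{d-1} \geq R_{d-1} \geq \beta_d R_d/(n+\beta_d)$.

\begin{proof}[Proof of Lemma \ref{fund}]
 By Eq.~\eqref{ratio} we have $1=r_0<r_1<\cdots<r_h<L$. By the spectral theorem
 we can write
 \begin{gather*}
  H=XX^*-N,
 \end{gather*}
 where $X=(x_{ik})$ is an $L \times n$ matrix and $N$ is positive semidefinite.

 \medskip\noindent\emph{Step 1. Polynomial spaces.}
 For $0 \leq d \leq h$ let $\mathcal P_d$ be the space of functions on $\C^n$
 spanned by the monomials $x^p \bar x^q$ whose multi-indices satisfy
 \begin{gather*}
  \abs p+\abs q \leq d, \qquad
  \abs p-\abs q=\begin{cases} 0, & d \text{ even}, \\ 1, & d \text{ odd}. \end{cases}
 \end{gather*}
 There are $r_d$ such monomials, and they are linearly independent. We have
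 \begin{gather} \label{incl}
  \mathcal P_d \subset \mathcal P_{d+2}, \qquad
  x_k \mathcal P_d \subset \mathcal P_{d+1} \quad (d \text{ even}), \qquad
  \bar x_k \mathcal P_d \subset \mathcal P_{d+1} \quad (d \text{ odd}).
 \end{gather}
 Let $E_d$ be the $L \times r_d$ matrix of values of these monomials at the rows
 of $X$.

 We may assume that every $r_d \times r_d$ minor of every $E_d$ is non-zero.
 Indeed, each minor is a polynomial in the real and imaginary parts of the
 entries of $X$, and by linear independence it does not vanish identically. So
 there are matrices $X'$ with the required property arbitrarily close to $X$.
 Multiplying $X'$ by a positive constant only rescales the columns of $E_d$. We
 can therefore prove the lemma for $\kappa(X'X'^*-N)$, with $\kappa$ close to $1$
 chosen to keep the diagonal entries at least $1$, and let $X' \to X$ and
 $\kappa \to 1$.

 \medskip\noindent\emph{Step 2. Projections with small diagonal.}
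 This step is a simultaneous version of the scaling used by Barthe \cite{Barthe}
 and Forster \cite{Forster}. For $t \in \R^L$ put $D=\diag(e^{t_i/2})$, and let
 \begin{gather*}
  \Pi_d=DE_d(E_d^*D^2E_d)^{-1}E_d^*D
 \end{gather*}
 be the orthogonal projection onto the column space $W_d$ of $DE_d$. It has trace
 $r_d$. Consider
 \begin{gather*}
  \Phi(t)=\sum_{d=1}^h \frac{\omega_d}{r_d} \log \det (E_d^*D^2E_d)
 \end{gather*}
 on the hyperplane $\sum_i t_i=0$. By the Cauchy--Binet formula the $d$th
 determinant is a linear combination of the functions
 $\exp (\sum_{i \in J} t_i)$ with $\# J=r_d$, and by Step 1 all the coefficients
 are positive. Since $0<r_d<L$, the sum of the $r_d$ largest coordinates is
 positive at each non-zero point of the hyperplane. By compactness and
 homogeneity it is at least a positive constant times $\|t\|$. Thus
 $\Phi(t) \to \infty$ as $\|t\| \to \infty$, and $\Phi$ attains a minimum on the
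 hyperplane. We fix $t$ to be a minimum point.

 At this point the partial derivatives
 \begin{gather*}
  \frac{\partial \Phi}{\partial t_i}=\sum_{d=1}^h \frac{\omega_d}{r_d} (\Pi_d)_{ii}
 \end{gather*}
 are all equal. Their sum is $\sum_d \omega_d=1$, so each equals $1/L$. All the
 terms are non-negative, and hence for every $i$
 \begin{gather} \label{diag}
  (\Pi_d)_{ii} \leq \frac{r_d}{\omega_d L}. \qquad (d=1,\ldots,h)
 \end{gather}

 \medskip\noindent\emph{Step 3. The negative part has a favourable sign.}
 For Hermitian matrices $U,V$ define the real number
 \begin{gather*}
  F(U,V)=\sum_{i \neq j} H_{ij} U_{ij} \overline{V_{ij}}.
 \end{gather*}
 Let $0\leq d,d'\leq h$ with $d$ even and $d'$ odd, and put $u=\min(d,d')$ and
 $v=\max(d,d')$. We claim that
 \begin{gather} \label{key}
  F(\Pi_d,\Pi_{d'}) \geq r_u \p{1-\frac{r_v}{\omega_v L}}>0.
 \end{gather}
 Suppose first that $d<d'$. Let $\circ$ denote the entrywise product, and let
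 $X_k$ be the diagonal matrix formed from the $k$th column of $X$. Then
 \begin{gather*}
  H \circ \Pi_d=\sum_{k=1}^n X_k \Pi_d X_k^*-N \circ \Pi_d.
 \end{gather*}
 Since $X_k$ commutes with $D$, Eq.~\eqref{incl} gives $X_kW_d \subset W_{d'}$.
 Thus $(I-\Pi_{d'})X_k \Pi_d=0$. The matrices $I-\Pi_{d'}$ and $N \circ \Pi_d$ are
 positive semidefinite, the latter by the Schur product theorem. Therefore
 \begin{gather*}
  \tr \bigl((I-\Pi_{d'})(H \circ \Pi_d)\bigr)
  =-\tr \bigl((I-\Pi_{d'})(N \circ \Pi_d)\bigr) \leq 0.
 \end{gather*}
 Separating the diagonal and off-diagonal entries on the left, we get
 \begin{gather*}
  F(\Pi_d,\Pi_{d'}) \geq \sum_i H_{ii} (\Pi_d)_{ii} \bigl(1-(\Pi_{d'})_{ii}\bigr).
 \end{gather*}
 Now Eq.~\eqref{key} follows from $H_{ii} \geq 1$, Eq.~\eqref{diag} and
 $\tr \Pi_d=r_d$.

 If $d'<d$, complex conjugation gives
 \begin{gather*}
  F(\Pi_d,\Pi_{d'})=\sum_{i \neq j} \overline{H_{ij}}\, (\Pi_{d'})_{ij}
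  \overline{(\Pi_d)_{ij}}.
 \end{gather*}
 The same argument then applies to
 $\overline H=\overline X\, \overline X^*-\overline N$, because
 $\overline{X_k} W_{d'} \subset W_d$ by Eq.~\eqref{incl}.

 \medskip\noindent\emph{Step 4. Combining the projections.}
 Let $(y_0,\ldots,y_h)$ be a non-negative unit eigenvector of the matrix
 \eqref{jac} for the eigenvalue $\lambda=\lambda(a_1,\ldots,a_h)$. Put
 \begin{gather*}
  Q_d=\frac 1 {\sigma_d} \p{\Pi_d-\frac{r_d} L I}, \qquad
  U=\sum_{d \text{ even}} y_d Q_d, \qquad V=\sum_{d \text{ odd}} y_d Q_d.
 \end{gather*}
 The form $F$ does not involve diagonal entries. By Eq.~\eqref{key} we may
 discard all pairs of indices which are not adjacent, and we obtain
 \begin{gather} \label{low}
  F(U,V) \geq \sum_{d=1}^h a_d y_{d-1} y_d=\frac \lambda 2.
 \end{gather}
 If $d \leq d'$ have the same parity, then $W_d \subset W_{d'}$, so
 $\tr (\Pi_d \Pi_{d'})=r_d$. By Eq.~\eqref{ratio},
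 \begin{gather*}
  0 \leq \tr (Q_dQ_{d'})=\sqrt{\frac{r_d(L-r_{d'})}{r_{d'}(L-r_d)}}
  \leq \sqrt{\frac{r_d}{r_{d'}}} \leq \p{\frac h n}^{(d'-d)/2}.
 \end{gather*}
 Using $2y_dy_{d'} \leq y_d^2+y_{d'}^2$ we find that
 \begin{gather*}
  \tr U^2+\tr V^2 \leq 1+2 \sum_{j \geq 1} \p{\frac h n}^j=\frac{n+h}{n-h}.
 \end{gather*}
 With $\mu=\max_{i \neq j} \abs{H_{ij}}$ it follows that
 \begin{gather*}
  F(U,V) \leq \frac \mu 2 \sum_{i,j} \p{\abs{U_{ij}}^2+\abs{V_{ij}}^2}
  \leq \frac \mu 2 \cdot \frac{n+h}{n-h}.
 \end{gather*}
 Comparison with Eq.~\eqref{low} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{unif}}

Let $H$ be the matrix of Lemma \ref{toep}. Then $H/n$ has unit diagonal and at
most $n$ positive eigenvalues. Lemma \ref{fund} with $L=m+1$ therefore gives
\begin{gather} \label{gen}
 T(n,m) \geq n\, \frac{n-h}{n+h}\, \lambda(a_1,\ldots,a_h)
\end{gather}
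for every admissible choice of $h$ and $\omega_1,\ldots,\omega_h$.

\begin{proof}[Proof of Theorem \ref{main}]
 Let $m=\lfloor \alpha n^h \rfloor$ with $n$ large. Implied constants may depend
 on $h$ and $\alpha$. For $d \leq h$ we have
 \begin{gather*}
  r_d=\frac{n^d}{\Gamma_d} \p{1+\Oh{n^{-1}}}.
 \end{gather*}

 Suppose first that $\alpha \Gamma_h>1$. Choose $\omega_d=n^{-1/2}$ for $d<h$ and
 $\omega_h=1-(h-1)n^{-1/2}$. For $1\leq d<h$ both $r_d/L$ and $r_d/(\omega_dL)$
 are $O(n^{-1/2})$. For $d=h$ both are $1/(\alpha \Gamma_h)+O(n^{-1/2})$. The
 choice is thus admissible, and
 \begin{gather*}
  a_d=\sqrt{\frac{\beta_d} n} \p{1+\Oh{n^{-1/2}}}, \qquad (1 \leq d<h) \\
  a_h=\sqrt{\frac{\beta_h} n \p{1-\frac 1 {\alpha \Gamma_h}}} \p{1+\Oh{n^{-1/2}}}.
 \end{gather*}
 Since $\lambda$ is non-decreasing in each variable and homogeneous of degree
 one, Eq.~\eqref{gen} gives $T(n,m) \geq C_h(\alpha) \sqrt n-O(1)$.

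 Suppose next that $\alpha \Gamma_h \leq 1$. If $h=1$, then $C_h(\alpha)=0$ and
 there is nothing to prove. If $h \geq 2$, then $C_h(\alpha)=C_{h-1}(\infty)$. We
 use Eq.~\eqref{gen} with $h-1$ in place of $h$ and with equal weights. Then
 $a_d=\sqrt{\beta_d/n}\,(1+O(n^{-1}))$ for $1\leq d \leq h-1$, and the result
 follows as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
 We may assume that $B \leq n/4$, since otherwise the claim is trivial. Take
 $h=\lfloor B \rfloor-1$ and $\omega_d=1/h$. Then $L>n^{h+1}$. Also
 $R_d \leq n^d$, so $r_d \leq 2n^d$. Hence
 $r_d/(\omega_dL) \leq 2h/n \leq 1/2$ for $1\leq d \leq h$. By Eq.~\eqref{ratio},
 \begin{gather*}
  a_d \geq \sqrt{\frac{r_{d-1}}{r_d}} \p{1-\frac{2h} n}
      \geq \sqrt{\frac{\beta_d} n} \p{1-\frac{3h} n}.
 \end{gather*}
 Now Eq.~\eqref{gen} gives
 $T(n,\lfloor n^B \rfloor) \geq (1-5h/n)\, C_h(\infty) \sqrt n$, and the theorem
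 follows from Eq.~\eqref{asym}.
\end{proof}

\begin{rem}
 Let $g(\nu)=\sum_{k=1}^n b_kz_k^\nu$ with $b_k>0$ and $\abs{z_k} \geq 1$.
 Multiplying the $k$th terms in Eq.~\eqref{dec} by $b_k$ shows that the matrix
 formed from $g$ also has at most $n$ positive eigenvalues. The lower bounds in
 Theorems \ref{exact}, \ref{main} and \ref{unif} therefore remain true with
 $S(\nu)$ replaced by $ng(\nu)/g(0)$.
\end{rem}

\end{document}
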